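\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathcal C}
\newcommand{\pf}{\noindent\textbf{Proof}\ }
\newcommand{\case}[1]{\medskip\noindent #1\par\nopagebreak\smallskip}

\title{The closed pure 3-braids with a surgery producing the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armas-Sanabria and Eudave-Mu\~noz used the hexatangle to list the integral surgeries that produce $S^3$ on the small closed pure 3-braids, that is, on the closures of the braids $\sigma_1^{2e_1}\sigma_2^{2f_1}(\sigma_2\sigma_1\sigma_2)^{2e}$. We remove the hypothesis that the braid is small. We prove that if a rational surgery on a closed pure 3-braid is nontrivial on every component and produces $S^3$, then the braid is conjugate to a small one. This completes the list of integral surgeries on closed pure 3-braids that give the 3-sphere. It also determines the open books of $S^3$ whose page is a four-holed sphere, and the Artin 3-presentations of the trivial group.
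\end{abstract}

\section{Introduction}

Which closed pure 3-braids have a Dehn surgery that gives back the 3-sphere? For two strands the answer is known, as the manifolds obtained are Seifert fibered spaces or sums of lens spaces. It underlies Rogers' list of the genus zero fibered links with three components \cite{Ro}, and Calcut and Li's list of the Artin 2-presentations of the trivial group \cite{CL}. For three strands most of the links and most of the surgeries are hyperbolic.

The question was raised by Armas-Sanabria and Eudave-Mu\~noz \cite{AE}. They call a pure 3-braid \emph{small} if it has the form $\sigma_1^{2e_1}\sigma_2^{2f_1}(\sigma_2\sigma_1\sigma_2)^{2e}$. A surgery on the closure of such a braid is the double branched cover of a filling of the hexatangle $\mathcal H$, and their main theorem lists the integral fillings that are trivial knots. The corresponding Artin presentations are studied in \cite{ARJ}. The double branched cover of $\mathcal H$ is the exterior of the minimally twisted six-chain link, whose non-hyperbolic fillings were later classified by Martelli \cite{M}. A general pure 3-braid, however, is a full twist power times a product $\prod\sigma_1^{2e_i}\sigma_2^{2f_i}$ of arbitrary length. We show that the longer products give nothing new.

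\begin{THM}\label{main}
Let $\omega$ be a pure 3-braid. If a Dehn surgery on $\hat\omega$ with three rational coefficients, all different from $1/0$, produces $S^3$, then $\omega$ is conjugate in $B_3$ to a small braid.
\end{THM}

So the tables of \cite{AE} contain all the integral surgeries on closed pure 3-braids that produce $S^3$. The non-integral ones are also fillings of the hexatangle; we do not tabulate them. The theorem fails if $1/0$ is allowed, and it fails for lens spaces in place of $S^3$ (Section~\ref{last}).

We prove a more symmetric statement, in which surgery on the braid axis is allowed too. Take the quotient of $\mathbb R^2$ by the half turns about the points of $\mathbb Z^2$, and blow up its cone points. This gives a four-holed sphere $F$, whose boundary circles we \emph{label} $1,2,3,4$. The vector $(p,q)$ has \emph{slope} $p/q$, so slopes increase clockwise. The non-peripheral essential circles of $F$ correspond to the slopes in $\mathbb Q\cup\{\infty\}$, which are the vertices of the Farey graph. We choose the labels so that the circles of slopes $\infty$, $0$, $1$ cut off $\{1,2\}$, $\{2,3\}$, $\{1,3\}$. Let $D_s$ be the right-handed Dehn twist along the circle of slope $s$, and $\delta_h$ the one along the boundary circle $h$.

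For a product $\phi$ of twists $D_s^{\pm1}$, let $X_\phi=F\times[0,1]/(x,0)\sim(\phi(x),1)$. For $r=(r_1,\dots,r_4)\in\mathbb Q^4$, let $M(\phi;r)$ be the filling of $X_\phi$ along the curves traced by points which go around the circles $h$ at the rate of $r_h$ clockwise turns per unit time. These are all the fillings which use no boundary slope of the fiber. For $r\in\mathbb Z^4$ we get the open book with monodromy $\phi\prod\delta_h^{r_h}$. Let $\ell(\phi)$ be the least distance in the Farey graph between a slope $s$ and $\phi(s)$.

\begin{THM}\label{bundle}
If $M(\phi;r)$ is the 3-sphere for some $r\in\mathbb Q^4$, then $\ell(\phi)\le2$.
\end{THM}

Put $Y(a,b,c;r)=M(D_\infty^aD_0^bD_1^c;r)$. We call the parameters $(a,b,c;r)$ \emph{special} if $a,b,c\notin\{0,1\}$, at most one $r_h$ is not an integer, $r_4=0$, and one of the following holds:
\[
\text{(S1) } r_3\in\{0,-1\};\qquad \text{(S2) } r_1=1,\ a=-1;\qquad \text{(S3) } r_1=2,\ a=c=-1.
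\]
Theorem \ref{bundle} is the combination of the next two results.

\begin{THM}\label{special}
If the parameters are special, then $Y(a,b,c;r)$ is not the 3-sphere.
\end{THM}

\begin{THM}\label{reduction}
If $\ell(\phi)\ge3$ and $M(\phi;r)$ is the 3-sphere, then $\ell(\phi)=3$ and, up to symmetries, this filling is a manifold $Y(a,b,c;r)$ with special parameters.
\end{THM}

Section \ref{prelim} describes the symmetries. Theorem \ref{special} is a computation with chain links, made in Section \ref{comp}. It uses the classifications in \cite{MP}, \cite{MPR} and \cite{M}, which are computer assisted; no other computer calculation is needed. The main work is the proof of Theorem \ref{reduction} in Section \ref{red}. There we use Gabai's thin position \cite{G} to find a sphere which meets the fibers in essential arcs, and we follow these arcs in the Farey graph, in the manner of Hatcher--Thurston \cite{HT} and Floyd--Hatcher \cite{FH}. Counting saddles to bound a translation distance is a known idea \cite{BS}, \cite{St}, and tilings like ours appear in open book foliations \cite{IK}. What we add is a sharp form of the count, and the control of the boundary slopes that comes with it. In Section \ref{last} we return to braids.

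\section{Symmetries and chain links}\label{prelim}

The slopes $p/q$ fall into three \emph{classes}, according to $(p,q)$ mod $2$. A class corresponds to a partition of the labels into two pairs, and the labels in a pair are \emph{partners} for that class. Modulo boundary twists, the products $\phi$ form the level two subgroup of $PSL_2(\mathbb Z)$. It preserves each class, and in it the stabilizer of $s$ is generated by $D_s$. If we move $s$ to $\infty$ by an element of $PSL_2(\mathbb Z)$, its neighbors become integers, well defined up to translation. We say that they are \emph{seen from} $s$. The twist $D_s$ adds $2$ to them.

\begin{LEM}\label{normal}
Modulo boundary twists and conjugation in $PSL_2(\mathbb Z)$, the following hold.

(a) If $\ell(\phi)\le2$, then $\phi=D_\infty^aD_0^b$.

(b) Suppose that $\ell(\phi)=3$, and let $(s_i)$ be an edge path with $s_{i+3}=\phi(s_i)$. Then $\phi=D_\infty^aD_0^bD_1^c$ with $a,b,c\notin\{0,1\}$, and $s_0,\dots,s_3$ are $1,\infty,D_\infty^a(0),D_\infty^aD_0^b(1)$. If $m_i$ is the difference $s_{i+1}-s_{i-1}$ seen from $s_i$, then $(m_1,m_2,m_3)=(2a-1,2b-1,2c-1)$.
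\end{LEM}

\pf If $\ell=0$ then $\phi$ is a power of one twist, and $\ell\ne1$ because adjacent slopes have different classes. If $\ell=2$, take the path to be $0,\infty,\phi(0)$. Then $\phi(0)=2a$, and $D_\infty^{-a}\phi$ fixes $0$. In (b), take $s_0=1$ and $s_1=\infty$. The classes of $s_0,s_1,s_2$ are distinct, so $s_2=2a$. Now $D_\infty^{-a}\phi(1)$ is a neighbor of $0$ in the class of $1$, so it is some $D_0^b(1)$. This gives the form of $\phi$. Clearly $m_1=2a-1$, and the rotation $1\mapsto\infty\mapsto0\mapsto1$ gives $m_2$ and $m_3$. If $|m_i|=1$, the path could be shortened. \qed

\medskip
Boundary twists only change $r$ by integers. We regard $a,b,c$ as attached to the classes $12|34$, $23|14$, $13|24$, and we put $u_h=2r_h+1$.

\begin{LEM}\label{sym}
The manifold $Y(a,b,c;r)$ is unchanged by the permutations of the labels, and by the \emph{mirror symmetry} $(a,b,c;r_h)\mapsto(1-a,1-b,1-c;-1-r_h)$, which changes the signs of all the $m_i$ and $u_h$.
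\end{LEM}

\pf The involutions of $F$ which fix all slopes, together with the rotation above, give the even permutations. Conjugating by the reflection $(p,q)\mapsto(q,p)$ and inverting the monodromy gives a transposition. For the mirror symmetry, put $\delta=\delta_1\delta_2\delta_3\delta_4$. The lantern relation $D_\infty D_0D_1=\delta$ and the equality $D_{-1}=D_\infty^{-1}D_1D_\infty$ give
\[
D_\infty^{-1}\,(D_\infty^aD_0^bD_1^c)^{-1}\,D_\infty=\delta^{-1}D_{-1}^{1-c}D_0^{1-b}D_\infty^{1-a},
\]
and the rotation $(p,q)\mapsto(-q,p)$ takes $-1,0,\infty$ to $1,\infty,0$. \qed

\medskip
A \emph{chain link} is a necklace of $k$ unknots, each clasping its neighbors, laid along an unknotted circle. We record its twisting by an integer $\tau\equiv k$ mod $2$, which changes by $2$ with each half twist and changes sign in the mirror image. We write $\Ch^\tau(\alpha_1,\dots,\alpha_k)$ for a surgery on it, with $*$ for an unfilled component. The sign of $\tau$ is fixed by the blow-down rule
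\[
\Ch^\tau(\dots,\alpha,\epsilon,\beta,\dots)=\Ch^{\tau+\epsilon}(\dots,\alpha-\epsilon,\beta-\epsilon,\dots),\qquad\epsilon=\pm1 .
\]
For $k=2$ and $\tau=0,2,4$ we have the unlink, the torus link $T(2,-4)$ and the Whitehead link. For $k=3$ and $\tau=\mp1$ we have $T(3,\pm3)$. For $k=4$ and $\tau=0$ we have the Hopf link with each component replaced by two parallel copies.

We also use the \emph{zero rule}, which is a handle slide (see \cite[Section 2]{M}). For $\alpha,\beta\neq\infty$, the manifold $\Ch^\tau(\dots,\alpha,0,\beta,\dots)$ is the union of $V=\Ch^\tau(\dots,*,\dots)$, a chain with two components fewer, and a Seifert space over the disk. The regular fiber is the meridian of the unfilled component, and there are two fibers whose orders are the denominators of $\alpha$ and $\beta$. If $\alpha$ or $\beta$ is an integer, the union is the filling $V(\alpha+\beta)$. Otherwise the union can be $S^3$ only if $V$ is a solid torus, and then infinitely many fillings of $V$ are $S^3$.

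\begin{LEM}\label{chain}
Let $A=-1/a$, $B=-1/b$, $C=-1/c$. If $r_4=0$, then $Y(a,b,c;r)=\Ch^2(r_1,A,r_2,B,r_3,C)$. If $q_h$ is the denominator of $r_h$, the order of its first homology group ($0$ if it is infinite) is $q_1q_2q_3|\Theta|$, where
\[
\Theta=\det\begin{pmatrix}r_1+a+c&a&c\\a&r_2+a+b&b\\c&b&r_3+b+c\end{pmatrix}.
\]
\end{LEM}

\pf For $\phi=1$ we have surgery with coefficients $r_1,r_2,r_3$ on the closed trivial braid. The twists are obtained by surgeries with coefficients $A,B,C$ on circles in three different pages, around the strands $12$, $23$ and $13$. The six curves form a chain link. If $a=b=c=1$, blowing down the three circles gives $T(3,3)$, by the lantern relation. So $\tau-3=-1$. The matrix is the linking matrix of the twisted strands. \qed

\medskip
When $a=c$, putting $\rho_h=r_h+a$ we get
\begin{equation}\label{det}
\Theta=(r_1+2a)\big(\rho_2\rho_3+b(\rho_2+\rho_3)\big)-a^2(\rho_2+\rho_3).
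\end{equation}

\section{When the parameters are special}\label{comp}

We first extract what we need from the literature.

\begin{LEM}\label{known}
(a) If $\Ch^3(\alpha_1,\alpha_2,\alpha_3)=S^3$ and no coefficient is $\infty$, then two of the coefficients are $(-1,\xi)$ with $-4\le\xi\le-2$, or $(-2,\xi)$ with $-3\le\xi\le-1$.

(b) If $\Ch^2(\alpha_1,\dots,\alpha_4)=S^3$, then some coefficient is in $\{\infty,0,-1,-2\}$.

(c) If $\Ch^1(\alpha_1,\dots,\alpha_5)=S^3$, then some coefficient is in $\{\infty,0,-1\}$, or two coefficients are in $\{1,-2,-1/2\}$.
\end{LEM}

\pf The first link is that of the magic manifold, and (a) is read from \cite[Theorem 1.3]{MP}, where $\xi$ is $-3+1/n$ or $-2+1/n$ respectively.

The other two exteriors are the mirror images of the manifolds $M_4$ and $M_5$ of \cite{MPR}. The following facts are in \cite{MPR} and \cite[Section 1]{M}; we give them with our signs. The exceptional slopes are $\{\infty,0,-1,-2\}$ for the first manifold and $\{\infty,0,-1\}$ for the second. In the second, the orbit of the slope $1$ under the isometries is $\{1,-2,-1/2\}$. A non-hyperbolic filling with no exceptional slope and no slope in the orbit of $1$ is, up to isometry, one of
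\[
\Ch^2(2,2,2,2),\qquad\Ch^1(2,2,2,2,2),\qquad\Ch^1(2,1/2,-3,-3,1/2).
\]
These three have nonzero homology mod $2$. So if a filling without exceptional slopes is $S^3$, we may apply an isometry and assume that $\alpha_1=1$. Blowing down this component, (b) follows from (a), and (c) from (b). \qed

\medskip
\noindent\textbf{Theorem \ref{special}} \emph{If the parameters are special, then $Y=Y(a,b,c;r)$ is not the 3-sphere.}

\medskip
\pf Suppose that $Y=S^3$. Note that $A,B,C$ are nonzero and lie in $[-1/2,1]$. We write $\Delta$ for the distance between two slopes on a torus.

\case{Case A. $r_1=2$, $a=c=-1$}
Two blow-downs give $Y=\Ch^4(0,r_2-1,B,r_3-1)$. By the zero rule, a surgery $\Ch^4(\gamma,B)$ on the Whitehead link, with $\gamma\ne\infty$, is $S^3$. This is a nontrivial surgery on a nontrivial twist knot, which contradicts \cite{GL}.

\case{Case B. $r_1=1$, $a=-1$}
Now $Y=\Ch^3(0,r_2-1,B,r_3,C)$, so $\Ch^3(\gamma,B,r_3)=S^3$ for some $\gamma\ne\infty$. The rational linking matrix of this chain has determinant $\alpha_1\alpha_2\alpha_3-\alpha_1-\alpha_2-\alpha_3+2$, whose absolute value must be at most $1$. The coefficient $B$ is not one of the two in Lemma \ref{known}(a). For $(-1,\xi)$ the determinant is $4-(\xi+1)(B+1)>4$, and for $(-2,\xi)$ it is $4-\xi-B(2\xi+1)\ge9/2$.

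\case{Case C. $r_3=0$}
Let $V=\Ch^2(r_1,A,r_2,*)$ and $\gamma=B+C\ge-1$. By the zero rule, either $V$ is a solid torus, or one of $b,c$ is $-1$, say $b$, and $Y=V(1+C)$. In both cases Lemma \ref{known}(b) shows that $r_1$ or $r_2$ is in $\{0,-1,-2\}$. By symmetry we assume that $r_2$ is. By Lemma \ref{chain}, $q_1|abc|\,|d|=1$, where
\[
d=r_1r_2A\gamma-(r_1+r_2)(A+\gamma)+4 .
\]

\case{Case C.1. $r_2=0$}
By the zero rule again, $Y$ is the union of $\Ch^2(r_1,*)$ and a Seifert space over the disk with fibers of orders $|a|,|b|,|c|$. Suppose that $\Delta(r_1,-2)\ge2$. Then the first piece has two exceptional fibers, of orders $2$ and $\Delta(r_1,-2)$, so the second is a solid torus. Hence $a,b,c$ are $-1,-1,e$ in some order, and $Y=\Ch^2(r_1,2-1/e)$ has a third exceptional fiber, of order $|4e-1|$. This is impossible, so $-3\le r_1\le-1$.

If two of $a,b,c$ are $2$, then $q_1\Theta$ is even. So $A+\gamma\ge-7/6$, and $d=4+|r_1|(A+\gamma)\ge1/2$.

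\case{Case C.2. $r_2=-1$}
A blow-down gives $V=\Ch^1(r_1,A+1,*)$, a surgery on $T(3,-3)$. It has fibers of orders $\Delta(r_1,-1)$ and $|2a-1|\ge3$, and the filling $V(1+C)$ adds one of order $|3c-1|\ge4$. So $\Delta(r_1,-1)\le1$, and $-2\le r_1\le0$. Now $d$ is an affine function of $r_1$, with values $A+\gamma+4$ at $0$ and $2(A+3/2)(\gamma+3/2)-1/2$ at $-2$. So $d\ge1/2$.

\case{Case C.3. $r_2=-2$}
We may assume that $r_1\ne0,-1$. A blow-up and a blow-down give
\begin{equation}\label{two}
\Ch^2(\alpha_1,\alpha_2,-2,\alpha_4)=\Ch^0(\alpha_1,\alpha_2+1,2,\alpha_4+1).
\end{equation}
So $V$ is the union of two Seifert pieces. The fibers of the first have orders $2$ and $\Delta(r_1,0)$. The second has a fiber of order $|a-1|$, and the filling $V(1+C)$ adds to it one of order $|2c-1|\ge3$. If $\Delta(r_1,0)\ge2$, the second piece must be filled and be a solid torus. Then $a=2$, and $Y$ has three exceptional fibers, of orders $2$, $\Delta(r_1,0)$ and $|5c-2|$.

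So $r_1=1/k$ with $k\ne0,-1$. The first piece is then a solid torus, whose core is a fiber of order $|2k+1|\ge3$ for the second. This forces $a=2$, and $d=r_1/2+2\gamma+3\ge1/2$.

\medskip
In the three subcases $d\ge1/2$, so $|abc|\le2$ and two of $A,B,C$ are $1$. Then $\gamma\ge1/2$ and $A+\gamma\ge3/2$, and the same formulas give $d>1$. This is a contradiction.

\case{Case D. $r_3=-1$}
If $r_1$ or $r_2$ is in $\{0,-1\}$, a symmetry takes us to Case C, so assume not. We have $Y=\Ch^1(r_1,A,r_2,B+1,C+1)$. By Lemma \ref{known}(c), two of $r_1,A,r_2$ are in $\{1,-2,-1/2\}$, and $r_1,r_2$ are not both $-1/2$. The present case is preserved by the exchange of the labels $1,2$, and by the mirror symmetry followed by the exchange of $3,4$. So we may assume that $A=1$ or $r_1=1$.

If $A=1$, then $Y=\Ch^2(r_1-1,r_2-1,B+1,C+1)$. By Lemma \ref{known}(b), $r_1$ or $r_2$ is $1$, and we are in Case B. If $r_1=1$ and $A\ne1$, then $Y=\Ch^2(A-1,r_2,B+1,C)$, and so $r_2=-2$. For $r=(1,-2,-1,0)$ we find
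\[
2\Theta=(2a-1)(2b-1)(2c-1)-(2c-1)-4(2b-1).
\]
Each factor in parentheses has absolute value at least $3$, so $|\Theta|\ge6$. \qed

\section{The reduction lemmas}\label{red}

In this section we prove Theorem \ref{reduction}. We assume throughout that $M(\phi;r)=S^3$ and $\ell(\phi)\ge3$.

\subsection{Moves of arcs}

An essential arc of $F$ joining different labels $h,k$ is called an arc $hk$. It is isotopic to a straight arc, and there are two of these for each slope, joining the two pairs of partners. An essential arc with both ends on $h$ is a \emph{loop}. It encloses a single label $h'$, and we give it the slope of the arc $hh'$ that it encloses. In what follows $h,h',k,k'$ are the four labels in some order. Disjoint arcs $hh'$ and $kk'$ have the same slope, and disjoint arcs $hk$ and $hk'$ have adjacent slopes. An essential arc which is disjoint from a loop at $h$, and has no end on $h$, has the slope of that loop.

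A \emph{system} is a nonempty finite family of disjoint essential arcs. A \emph{quadrilateral} is a disk in $F$ bounded by four essential arcs, its sides, and four arcs of $\partial F$, its corners. A \emph{quadrilateral move} replaces two opposite sides of a quadrilateral, which belong to the system, by the other two. The remaining arcs of the system must be disjoint from the quadrilateral, except in a \emph{crossed} move, where exactly one of them is a diagonal.

Read the labels of the corners in cyclic order. The word $hkhk$ does not occur, because $F$ is planar. Neither does $hhhh$, because each of the four sides would cut off a label. Five types remain.

\begin{itemize}
\item \emph{Flip} (four different labels). The two arcs of a slope $s$ are replaced by the two arcs of an adjacent slope.
\item \emph{Slide} ($hkhh'$). The two sides $hh'$ are parallel, of slope $s$. An arc $hk$ slides over $h'$, and its slope, seen from $s$, changes by $\pm2$.
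\item \emph{Exchange} ($hhkk'$). A loop at $h$ and an arc $kk'$, of slope $s$, are replaced by arcs $hk$ and $hk'$ of slopes adjacent to $s$, or conversely.
\item \emph{Fold} ($hhkk$). Loops at $h$ and $k$, of slope $s$, are replaced by two parallel arcs $hk$ of slope adjacent to $s$, or conversely.
\item \emph{Pivot} ($hhhk$). A loop at $h$ is replaced by a disjoint loop at $h$ of adjacent slope. In this case every arc of the system has an end on $h$.
\end{itemize}

There are also two \emph{single moves}, which change one arc and keep its ends. The first is the band sum of the arc with an essential circle, the band and the circle missing the other arcs, or the inverse of this. If the circle is peripheral, the effect on isotopy classes is that of a slide or a pivot, and we give the move that name. If the circle has slope $s$, then the arc has slope $s$ and is not a loop, since the result must be essential. Its isotopy class does not change, and we call the move a \emph{spin}. The second single move is a Dehn twist along an essential circle which meets the system in one point. If the circle has slope $s$, we again call it a slide. Otherwise it is a \emph{peripheral twist}. For slides, exchanges, folds and spins, $s$ is called the \emph{axis}.

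A \emph{motion with slopes $r$} is a family of systems $\mathcal A_\theta$, $0\le\theta\le1$, which changes by isotopies and finitely many moves, such that $\mathcal A_1=\phi(\mathcal A_0)$ and the ends of the arcs trace curves of slopes $r_h$ in $\partial X_\phi$. We extend it to all real $\theta$ by $\mathcal A_{\theta+1}=\phi(\mathcal A_\theta)$. Let $n_h$ be the number of ends on $h$, and $q_h$ the denominator of $r_h$. Put $n=\sum n_h$. The number of curves traced is $N=\sum n_h/q_h$. The \emph{length} $H$ is the number of moves in a period, where a crossed move counts as three.

\subsection{The first reduction}

\begin{LEM}\label{thin}
There is a motion with $H\le N-1$ and at most one crossed move. Its slopes $r'$ are equal to $r$, or differ from $r$ at just one label $h$. In the latter case $n_h$ is the denominator of $r'_h$, and $H=N-1$ only if some move is a band sum with a circle, or its inverse.
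\end{LEM}

\pf Let $X=X_\phi$, let $\theta:X\to\mathbb R/\mathbb Z$ be the fibration, and let $L\subset S^3$ be the link formed by the cores of the filling. We first find a connected planar surface $\Sigma\subset X$, with linear boundary curves, such that all arcs in the regular levels of $\theta|_\Sigma$ are essential in the fiber.

\case{Case A. Some component $K$ of $L$ is unknotted}
Take a disk spanning $K$ which meets $L-K$ minimally, and let $\Sigma$ be its part in $X$. It is incompressible. It is also $\partial$-incompressible, because $X$ is irreducible, $\partial X$ consists of tori, and $\Sigma$ is not a boundary parallel annulus. It is not a disk, because $\partial X$ is incompressible. Make $\theta|_\Sigma$ a Morse function with distinct critical values. The boundary curve next to $K$ may lie in a fiber, and then we call it \emph{horizontal}. Otherwise all of $\partial\Sigma$ is transverse to the fibers.

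An arc of a level which is inessential in the fiber is homotopic into $\partial X$. So it is parallel in $\Sigma$ to an arc of $\partial\Sigma$. This is impossible, as $\theta$ is constant on one of these arcs and strictly monotone on the other.

\case{Case B. All the components of $L$ are knotted}
We follow \cite[Lemma 4.4]{G}. Put $L$ in thin position. Let $S_t$ be the level spheres between a local minimum of $L$ and a local maximum that comes immediately above it, and let $\Sigma_t=S_t\cap X$. After a perturbation, each $\theta|_{\Sigma_t}$ is a Morse function with distinct critical values, except that it may have either one birth-death point or one pair of critical points with the same value.

Say that $t$ is high (low) if some regular level of $\theta|_{\Sigma_t}$ has an outermost inessential arc, and the arc of $\partial F$ which it cuts off lies above (below) $S_t$. These conditions are open. As in \cite{G}, we can arrange that the levels near the maximum are high and those near the minimum are low. If $t$ is both high and low, the two disks cut off are disjoint, whether or not they lie in the same fiber. They give an isotopy which reduces the width of $L$, unless the two arcs of $L$ involved make up a whole component. That component would be isotopic into $S_t$, hence unknotted. So no $t$ is both high and low, and some $t$ is neither. Let $\Sigma=\Sigma_t$.

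\medskip
We now see how the arcs change at a critical value. A saddle between two arcs gives an uncrossed quadrilateral move. A saddle which joins an arc and a circle, or splits a circle off an arc, gives a single move if the circle is essential in $F$, and an isotopy otherwise. The other critical points do not affect the arcs.

Suppose that two saddles have the same value. The singular level has four resolutions: the preceding level, the following level, and two intermediate ones. A small isotopy of $\Sigma$ separates the two values, and makes either intermediate resolution appear. So we may assume that both intermediate resolutions contain inessential arcs. Then the two saddles lie in one component $Z$ of the level, which has $6$, $4$ or $2$ ends on $\partial F$. Orient the level curves; incoming and outgoing edges alternate at each saddle.

If $Z$ has six ends, it is a tree, and its neighborhood in $F$ is a hexagon with sides $e_1,\dots,e_6$. Two opposite resolutions are $\{e_1,e_3,e_5\}$ and $\{e_2,e_4,e_6\}$. The other two consist of $e_1,e_4$ and a diagonal, and of $e_2,e_5$ and a diagonal. If all the sides were essential, the diagonals would be too. So the first two resolutions are the intermediate ones, and $e_3,e_6$ are inessential. Adding to the hexagon the disks which they cut off, we get a quadrilateral in which the two diagonals are isotopic. So we have a crossed move.

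If $Z$ has four ends, it contains one cycle $\zeta$. Suppose first that $\zeta$ is not coherently oriented. Then $Z$ consists of $\zeta$ and two arcs which cross it once each, so $\zeta$ is essential. The two resolutions whose arcs cross $\zeta$ have only essential arcs, so they are not the intermediate ones. They differ by a Dehn twist along $\zeta$.

Suppose next that $\zeta$ is coherently oriented. If it contains one saddle, this saddle joins $\zeta$ to an arc, and the other one changes the pairing of the four ends. If it contains both saddles, it is a circle of just one resolution. Each arc of this resolution occurs in an adjacent one, so it is not intermediate, and the opposite resolution pairs the ends differently. In both situations the ends are paired differently before and after the singular level. Also $\zeta$ is essential, since otherwise an intermediate resolution would have the same arcs as a regular level, up to isotopy. For the same reason, if $Z$ has two ends it contains an essential cycle.

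Cap off $\Sigma$ to a sphere. Choose at least two regular values, which separate all the critical values. Let $\Gamma$ be the graph whose vertices are the capping disks and whose edges are the arcs in these levels. A horizontal boundary curve gives an isolated vertex. A circle which is essential in $F$ is essential in $X$, so it cannot lie in a disk face of $\Gamma$.

Suppose that $\Gamma$ is connected. Then all the faces are disks, and the arcs form a motion made of quadrilateral moves. Each uncrossed move gives a face with four sides, a crossed move gives one with six, and the other faces are bigons. By Euler's formula there are $N-2$ uncrossed moves, or else $N-4$ uncrossed moves and a crossed one. So $H\le N-1$, and $H=N-2$ in Case A.

Suppose that $\Gamma$ is not connected. At least two of its components are adjacent to just one face that is not a disk. Choose such a component $\Gamma_0$ which is not the isolated vertex (in Case A), and does not contain all the ends of $Z$ (in Case B). By the above, $Z$ either does not affect the arcs of $\Gamma_0$, or changes one of them by a Dehn twist. So the arcs with ends on $\Gamma_0$ form a motion without crossed moves. By Euler's formula for $\Gamma_0$ it has $N-2$ quadrilateral moves. It has at most one single move, since each of these needs its own face that is not a disk.

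Finally, all the boundary curves of $\Sigma$ are meridians of $L$, except for one in Case A. If that one belongs to the motion, we have the second alternative of the lemma. \qed

\medskip
We fix such a motion. Until further notice $r_h$, $q_h$ and $u_h$ refer to its slopes.

\subsection{Counting the moves}

For each class $j$, let $\pi_j$ be a pair of partners which carries at least half of the ends. Put
\[
w_j=\sum_{h\in\pi_j}n_h-\frac n2\ge0,\qquad W=\sum_jw_j,\qquad T=\frac{n-2W}4 .
\]
Then
\begin{equation}\label{weights}
n_h=T+\sum_{j:\,h\in\pi_j}w_j .
\end{equation}
In particular $T$ is an integer, $n_h\ge T$, and $n/2-n_h\ge T$. Either the three pairs $\pi_j$ have a common label, or some label is in none of them.

We shall use integer valued functions of finite support on the set of slopes. The \emph{mass} of such a function is the sum of its values, and a \emph{step} moves one unit along an edge of the Farey graph.

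\begin{LEM}\label{flow}
Let $G$ be a $\phi$-invariant subgraph of the Farey graph in which every path from a slope to its image has length at least $\lambda$. To take a function of mass $\kappa\ge0$ to its image under $\phi$, at least $\lambda\kappa$ steps in $G$ are needed.
\end{LEM}

\pf The element $\phi$ is hyperbolic, so $G/\langle\phi\rangle$ is embedded in an annulus. The steps form a cycle in it with winding number $\kappa$. Decompose this into simple cycles. Each has winding number $0$ or $\pm1$, so at least $\kappa$ of them have length at least $\lambda$. \qed

\begin{LEM}\label{count}
We have $T>0$, there are no pivots, and at least $2W$ moves are slides, exchanges or folds.
\end{LEM}

\pf Let $G_j$ consist of the edges with an end of class $j$. It is bipartite, so Lemma \ref{flow} applies to it with $\lambda=4$. Let $\nu_j(s)$ be the sum, over the arcs of slope $s$, of the number of their ends in $\pi_j$ minus one. Its mass is $w_j$.

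Flips, spins and peripheral twists change no $\nu_j$. The slide of an arc of class $j$ changes only $\nu_j$, by two steps in $G_j$. In an exchange or a fold, each of the two arcs of slope adjacent to the axis accounts for one step of $\nu_j$ in $G_j$, where $j$ is its class, and there is no other change. A pivot at $h$ needs $n_h>n/2$, hence $T<0$. So if $T\ge0$ there are at least $2W$ slides, exchanges and folds. As $H<n=4T+2W$, we have $T\neq0$.

Suppose that $T<0$. By (\ref{weights}) the $\pi_j$ have a common label $h$, and $n_h=n/2+|T|$. Let $\nu(s)$ be the number of loops at $h$ of slope $s$, minus the number of arcs of slope $s$ with no end on $h$. Its mass is $|T|$, so there is always a loop at $h$.

Only pivots change $\nu$. Indeed, an arc which slides changes its slope, so it has an end on $h$. In a flip, exchange or fold some side has no end on $h$, and then $\nu$ is concentrated on the slope of this side both before and after the move. A pivot changes $\nu$ and all the $\nu_j$ by the same step, and this step is a sum of at most two steps in $G_1$. So every move changes $\nu_1$, $\nu_2-\nu$ and $\nu_3-\nu$ by at most two steps altogether, in the respective graphs. Hence $2H\ge4(W-2|T|)=2n$, a contradiction. \qed

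\medskip
Now every $n_h$ is positive, so there are no band sums with peripheral circles. To each system we attach a function $\mu\ge0$ of mass $T$, such that the system contains at least $\mu(s)$ copies of each of the two arcs of slope $s$.

If there are no loops, let $\mu(s)$ be the smaller of the two multiplicities, and call the arcs left over \emph{spare}. The spare arcs of class $j$ all join the same pair of labels. So there are $w_j$ of them, they join the labels of $\pi_j$, and $\mu$ has mass $T$.

Suppose that there is a loop at $h$, of slope $s$, enclosing $h'$. All the loops have slope $s$, for otherwise every arc has an end on $h$ and $n_h>n/2$. There are $n_{h'}\ge T$ arcs $hh'$. The number of arcs $kk'$ is $n_{k'}$ if there is a loop at $k$, it is $n_k$ if there is one at $k'$, and it is at least $n/2-n_h$ otherwise. So we may put $\mu(s)=T$. The arcs of other slopes are arcs $hk$ or $hk'$, and we call them spare. If there is an arc $hk$, there is no loop at $k'$, and so $n_h+n_k>n/2$. Thus again the spare arcs of class $j$ join the labels of $\pi_j$.

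The moves act on $\mu$ as follows.
\begin{itemize}
\item At a flip the other arcs are sides or diagonals of the two quadrilaterals into which the four sides cut $F$. So there are no loops, $\mu$ changes by one step along an edge, and the spare arcs do not change. The mass of $\mu$ off this edge is $0$, or at most $1$ if the flip is crossed.
\item At an exchange, a fold, a spin or an uncrossed slide, $\mu$ is concentrated on the axis before and after the move.
\item At a crossed slide, $\mu$ vanishes on the old and the new slopes of the sliding arc, before and after the move. So $\mu$ does not change. Its value on the axis is at least $T-1$, because at most one arc at $h'$ has another slope.
\item A peripheral twist needs some $n_h=1$. So $T=1$, and $\mu$ does not change.
\end{itemize}

By Lemma \ref{flow} there are at least $\ell(\phi)T$ flips. So $\ell(\phi)T+2W\le H<4T+2W$, and therefore $\ell(\phi)=3$. Let $E=H-3T-2W\ge0$. The inequality $H<N$ becomes
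\begin{equation}\label{budget}
E+\sum_h\Big(1-\frac1{q_h}\Big)n_h<T .
\end{equation}
Call a label \emph{fractional} if $q_h\ge2$. By (\ref{weights}) and (\ref{budget}), $E<T$, at most one label $h$ is fractional, and for this label
\begin{equation}\label{frac}
2E+(n_h-T)<T .
\end{equation}

If there is a crossed move, then $E\ge2$ and $T\ge3$. Every system precedes or follows an uncrossed move, so $\mu$ is always supported on an edge. A crossed flip cannot have mass $1$ off its edge, for then, as $T\ge3$, the support would have three points before or after it. So $\mu/T$ describes a path in the Farey graph, of length less than $4$ per period. Removing its backtracks, which have depth less than $1/2$, we get an edge path $(s_i)$ with $s_{i+3}=\phi(s_i)$. We use this path to write $\phi$ as in Lemma \ref{normal}(b), and we number the classes mod $3$ so that $s_i$ has class $i$.

Let $J_i$ be the time interval that begins when $\mu$ is last concentrated on $s_i$, and ends when it is first concentrated on $s_{i+1}$. The moves in $J_i$ are flips between these two slopes, and possibly a crossed slide. We choose an endpoint $\theta_i$ of $J_i$, periodically in $i$. If $J_i$ contains a crossed slide, we take the last point when its axis is $s_i$, and the first point when its axis is $s_{i+1}$. Otherwise we take an endpoint at which the flip is not crossed. We call $[\theta_{i-1},\theta_i]$ \emph{stage} $i$. Every flip in stage $i$ involves $s_i$, and every move in it that has an axis has axis $s_i$.

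\subsection{The boundary slopes}

Let $\mathbf 1_j\in\mathbb Z^4$ be the characteristic vector of $\pi_j$, and let $v_j$ be the vector equal to $1$ on $\pi_j$ and to $-1$ elsewhere. A \emph{transfer of size $x$} from one label to another is the vector with entries $-x$ at the first, $x$ at the second, and $0$ elsewhere. The class of a slide is that of the sliding arc. A slide is \emph{outward} if it increases the slope seen from the axis, and \emph{inward} otherwise.

\begin{LEM}\label{twist}
There are numbers $\epsilon_j\in[-1,1]$, with $\epsilon_j=\pm1$ if $w_j>0$, and a decomposition $E=E_*+\sum_{i\ne j}E_{ij}$ into non-negative terms, such that the vector $p=(n_hu_h)$ is the sum of
\begin{itemize}
\item the vector $\sum_j\epsilon_j(Tv_j+w_j\mathbf 1_j)$;
\item at most $E_*$ vectors, each equal to some $\pm v_j$ or to a transfer of size $2$;
\item one transfer for each slide and each exchange, which in stage $i$ is between partners for the class $i$.
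\end{itemize}
The transfer of a slide of class $j$ has size at most $2$. It leaves $\pi_j$ if the slide is outward, and enters $\pi_j$ if it is inward. In stage $i$ there are no slides of class $i$, and the following hold for $j\ne i$.

(a) The transfer of an exchange has size $1$. It involves the two labels which lie in exactly one of $\pi_{i-1}$, $\pi_{i+1}$.

(b) The slides of class $j$ and the exchanges have total size at most $2w_j+2E_{ij}$.

(c) The outward slides of class $j$ have total size at most $4E_{ij}$, unless $m_i=3$ and $\epsilon_j=-1$. It is at most $2E_{ij}$ if $m_i<0$.

(d) The inward slides of class $j$ have total size at most $4E_{ij}$, unless $m_i=-3$ and $\epsilon_j=1$. It is at most $2E_{ij}$ if $m_i>0$.
\end{LEM}

\pf Each boundary circle of $F$ is a copy of the circle of slopes. Identify its universal cover with $\mathbb R$, so that one clockwise turn is the translation by $1$. Follow a lift of each end along the motion. Straightening the arc moves this lift to a lift of its slope, which we call the \emph{lifted slope} of the end. It changes only at the moves. The twist $D_s$ acts on lifted slopes by the lift $\tilde D_s$ which fixes the lifts of $s$, and this defines $\tilde\phi$.

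Let $f_i:\mathbb R\to\mathbb Z$ be a non-decreasing function, constant between consecutive lifts of $s_i$, which increases by $1$ on reaching each of these lifts and by $1$ on leaving it. Normalize these functions so that $f_i=f_{i+1}$ on the lifts of $s_i$ and $s_{i+1}$. Take lifts $\tilde1<\tilde\infty<\tilde0<\tilde1+1$. Then
\[
\tilde1<\tilde\infty<\tilde D_\infty^a(\tilde0)<\tilde D_\infty^a\tilde D_0^b(\tilde1+1)=\tilde\phi(\tilde1)+1
\]
is a lift of $s_0,\dots,s_3$ with gaps smaller than $1$. Each gap raises the value by $1$, and a turn raises it by $2$. So $f_{i+3}\circ\tilde\phi=f_i+1$.

In stage $i$, give each end the value of $f_i$ at its lifted slope. In $q_h$ periods an end on $h$ makes $q_hr_h$ turns, so its value increases by $q_h(1+2r_h)$. Therefore $p_h$ is the increase, over one period, of the sum of the values of the ends on $h$. We compute this increase move by move.

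In a quadrilateral move the lifted slope at each corner turns through the interior angle, in directions that alternate around the quadrilateral. A corner between the slope $s_i$ and an adjacent slope contributes $\pm1$. So a flip contributes $\pm v_j$, where $j$ is the class of its diagonals. In a fold the two corners at $h$ cancel, and so do those at $k$. In an exchange the corners at $h$ cancel, and there remains a transfer of size $1$ between $k$ and $k'$. As $hk$ and $hk'$ are spare, this proves (a).

The quadrilateral of a slide lifts to a triangle in $\mathbb R^2$ with base of slope $s_i$. It has $h$ at the ends of the base, $h'$ at its midpoint, and $k$ at the apex. An outward slide contributes $-1$ at each end of the base, $2$ at the midpoint and $0$ at the apex, and an inward slide contributes the opposite. A slide given by a Dehn twist contributes $0$. A spin turns the two ends of an arc once in opposite directions, which is a transfer of size $2$. There are no peripheral twists, since they would give $E\ge1=T$.

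Next consider the time $\theta_i$, and let $j=i+2$. Suppose that $w_j>0$, and let $\epsilon_jv_j$ be the contribution of the flip of $J_i$ next to $\theta_i$. The $w_j$ spare arcs of class $j$ are parallel diagonals of the quadrilateral not used by this flip. At the labels of $\pi_j$, the angle of that quadrilateral goes from $s_i$ to $s_{i+1}$ in the direction $-\epsilon_j$. So these arcs have slope $s_{i+1}+\epsilon_j$ seen from $s_i$, and slope $s_i-\epsilon_j$ seen from $s_{i+1}$, and $f_{i+1}-f_i=\epsilon_j$ at their ends. All the other arcs have slope $s_i$ or $s_{i+1}$. Hence the change of stage contributes $\epsilon_jw_j\mathbf 1_j$.

If $J_i$ has no crossed move, these diagonals force all its flips to use the same quadrilateral, and the flips add up to $\epsilon_jTv_j$. A crossed flip alters this sum by $\pm2v_j$. A crossed slide alters it by $0$ or $\pm2v_j$, because it occurs when $\mu$ is one step from its position at the endpoint of $J_i$ other than $\theta_i$. If $w_j=0$, define $\epsilon_jTv_j$ as the sum of the contributions of any $T$ flips of $J_i$. Let $E_*$ be the number of flips beyond $3T$, plus the number of spins, plus $2$ if there is a crossed move. We have obtained the stated expression for $p$.

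Finally, follow the spare arcs of class $j\ne i$ through stage $i$. There are $w_j$ of them at the beginning, and $w_j$ at the end. By the above, their final slope minus their initial slope, seen from $s_i$, is $m_i+\epsilon_j$. Let $y$ be the number of their slides. Let $d$ be the number of them removed by exchanges and folds, which is also the number created. Put $E_{ij}=y+d-w_j$. Each exchange or fold removes or creates two spare arcs, so $E=E_*+\sum E_{ij}$. Each exchange removes or creates one of class $j$, so there are at most $2d$ exchanges. This proves (b).

Let $x\ge w_j-d$ be the number of the initial arcs which are never removed. Each of them makes at least $|m_i+\epsilon_j|/2\ge1$ slides in the direction of the sign of $m_i$. So $0\le y-x\le E_{ij}$, and at most $E_{ij}$ slides go in the other direction. If $|m_i+\epsilon_j|\ge4$, then $y\ge2x$, and so $y\le2E_{ij}$. This proves (c) and (d). \qed

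\subsection{Proof of Theorem \ref{reduction}}

The conclusion of Lemma \ref{twist} is preserved by renumbering the classes, and by changing the signs of all the $u_h$, $m_i$ and $\epsilon_j$, with inward and outward interchanged. So we may use the symmetries of Lemma \ref{sym}. Call the labels $P,Q,R,S$, in any order, and number the classes and their stages by
\[
0=PQ|RS,\qquad1=PR|QS,\qquad2=PS|QR .
\]
We record three consequences of Lemma \ref{twist}. The first is
\begin{equation}\label{sum}
p_P+p_Q+p_R+p_S=2\sum_j\epsilon_jw_j .
\end{equation}
For the second, note that the transfers of stage $0$ do not change $p_P+p_Q$. Applying (b) to class $2$ in stage $1$, and to class $1$ in stage $2$, we get
\begin{equation}\label{pair}
p_P+p_Q\le\Lambda+(2+\epsilon_1)w_1+(2+\epsilon_2)w_2+g+2(E-E_{10}-E_{20}).
\end{equation}
If $\pi_0=PQ$, then $\Lambda=2\epsilon_0(T+w_0)$ and $g$ is the total size of the inward slides of class $0$. If $\pi_0=RS$, then $\Lambda=-2\epsilon_0T$ and $g$ is the total size of the outward ones. For the third, apply (a) and (b) to the classes with $R\in\pi_j$:
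\begin{equation}\label{single}
-p_R\le3T+5(n_R-T)+g'+2(E-E').
\end{equation}
Here $g'$ is the total size of the inward slides of the classes with $R\notin\pi_j$, and $E'$ is the sum of the $E_{ij}$ for these classes. By (d) and $E<T$, it follows that
\begin{equation}\label{seven}
u_R>-7\quad\text{if no $m_i$ is $-3$.}
\end{equation}

\begin{CLAIM}\label{c1}
If $u_P,u_Q\ge3$, then $\pi_0=RS$, $w_0>0$, $\epsilon_0=-1$, at least one of $m_1,m_2$ is $3$, and neither $R$ nor $S$ is fractional.
\end{CLAIM}

\pf If $\pi_0=PQ$, then (\ref{pair}) and (b) give $p_P+p_Q\le2T+6w_0+3w_1+3w_2+2E<3(n_P+n_Q)$. So $\pi_0=RS$, and (\ref{pair}) gives $4T\le g+2(E-E_{10}-E_{20})$. Since $E<T$, the next three assertions follow from (b) and (c). Also $T\le w_0+E$ by (b), and the last assertion follows from (\ref{frac}). \qed

\begin{CLAIM}\label{c2}
There are no three labels with $u_h\ge3$.
\end{CLAIM}

\pf Suppose that $P,Q,S$ are such labels. By Claim \ref{c1}, $R\in\pi_j$ and $\epsilon_j=-1$ for all $j$. By (\ref{sum}) and (\ref{single}), $p_P+p_Q+p_S\le3T+3W+2E$. But this sum is at least $9T+3W$. \qed

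\medskip
Suppose that the slopes of the motion differ from those of the filling at a label $h$. Then $h$ is fractional. For otherwise $n_h=1$, so $T=1$, $E=0$ and $H=n-1\ge N-1$; then Lemma \ref{thin} gives a spin, which contradicts $E=0$. So the motion and the filling have the same slopes at all the labels which are not fractional, and there are at least three of these.

Assume that the parameters of the filling are not special, up to symmetries. Then none of the following happens for two non-fractional labels $h,k$ and a sign $\sigma$:
\begin{itemize}
\item[(S1)] $|u_h|=|u_k|=1$;
\item[(S2)] $u_h=\sigma$, $u_k=3\sigma$, and $m_i=-3\sigma$ for a class $i$ which separates $h$ from $k$;
\item[(S3)] $u_h=\sigma$, $u_k=5\sigma$, and $m_i=-3\sigma$ for both classes which separate $h$ from $k$.
\end{itemize}
We derive a contradiction.

\case{Case A. No label is fractional}
The $u_h$ are odd integers, and at least three have absolute value at least $3$. By symmetry and Claim \ref{c2}, we may assume that $u_P,u_Q\ge3$ and $u_R\le-3$. Then $u_S=\pm1$, by Claim \ref{c2} and the mirror image of Claim \ref{c1}. We have $\pi_0=RS$ and $\epsilon_0=-1$. Let $\kappa\in\{1,2\}$ be the number of indices $i\in\{1,2\}$ with $m_i=3$.

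\case{Case A.1. $u_S=-1$}
From (\ref{sum}), (\ref{pair}), (b) and (c) we get
\[
p_P+p_Q-p_R-p_S\le4T+(4\kappa+2)w_0+4(w_1+w_2)+8E .
\]
By (\ref{weights}), the left side is at least $(7+|u_R|)T+(1+|u_R|)w_0+4(w_1+w_2)$. So $|u_R|<4\kappa+1$. As (S2) and (S3) are excluded, $\kappa=2$ and $u_R=-7$. Then $m_0=-3$ by (\ref{seven}). Apply the mirror symmetry, and number $R,P,Q,S$ as $1,2,3,4$. We get $a=c=-1$, $b=2$, $r_1=3$, $r_2,r_3\le-2$ and $r_4=0$. By (\ref{det}), $\Theta=r_2r_3-1\ge3$, a contradiction.

\case{Case A.2. $u_S=1$, $\kappa=1$}
As (S2) is excluded, $u_P,u_Q\ge5$ if $m_0=-3$. We estimate $p_P+p_Q+p_S$. Only transfers from $R$ increase it. By (a), an exchange involves $R$ only if $R$ lies in exactly one of the two pairs concerned. In stages $1$ and $2$ we charge it to the class whose pair does not contain $R$. In stage $0$ we charge it to the class whose pair does. Apart from $3T+4E$, the contributions are at most the following.
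\begin{itemize}
\item Class $0$ gives $-w_0+2w_0=w_0$, by (b) and (c).
\item A class $j\ne0$ with $R\in\pi_j$ gives $3w_j$. This is $-w_j+4w_j$ if $\epsilon_j=-1$, and $w_j+2w_j$ if $\epsilon_j=1$, by (b) and (c).
\item A class $j$ with $R\notin\pi_j$ gives $2w_j+2w_j$, and another $2w_j$ in stage $0$ if $m_0=-3$, by (b) and (d).
\end{itemize}
Each of these is at most the term in $w_j$ of $u_Pn_P+u_Qn_Q+n_S$, while the term in $T$ is at least $7T$. This contradicts $E<T$.

\case{Case A.3. $u_S=1$, $\kappa=2$}
Number $R,P,Q,S$ as $1,2,3,4$. Then $r_4=0$, $a=c=2$, and $\rho_2,\rho_3\ge3$ in (\ref{det}). As $\Theta$ is odd, $r_1$ is odd. If $r_1\le-5$, then $b=-1$ by (\ref{seven}), and $\Theta\le-24$. So $r_1=-3$, that is, $u_R=-5$.

If $R$ lies in both $\pi_1$ and $\pi_2$, then (\ref{single}) gives $-p_R<5n_R$, a contradiction.

If $R$ lies in just one of them, we may assume that $\pi_1=PR$ and $\pi_2=PS$. Apply (\ref{pair}) to the pair $P,S$. Since $m_1>0$, the inward slides of class $2$ have total size at most $2w_2+2E_{02}+2E_{12}$. So
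\[
p_P+p_S\le2T+w_0+3w_1+4w_2+2E<3n_P+n_S ,
\]
a contradiction.

Finally let $\pi_1=QS$ and $\pi_2=PS$. No exchange involves $S$. Since $\epsilon_0=-1$ and $m_1,m_2>0$, we have $p_S\le T-w_0+3(w_1+w_2)+2E$. Adding (\ref{sum}),
\[
p_P+p_Q+p_R+2p_S\le T-3w_0+5(w_1+w_2)+2E .
\]
The left side is at least $3n_P+3n_Q-5n_R+2n_S=3T-3w_0+5(w_1+w_2)$. This contradicts $E<T$.

\case{Case B. One label, say $Q$, is fractional}
Let $z=n_Q-T$, the sum of the $w_j$ with $Q\in\pi_j$. By (\ref{frac}), $2E+z<T$. By Claim \ref{c1} and its mirror image, at most one of the other labels has $u_h\ge3$, and at most one has $u_h\le-3$. As (S1) is excluded, we may assume that $u_P\ge3$, $u_R\le-3$ and $u_S=1$. Let $\kappa$ now be the number of indices $i\in\{0,1\}$ with $m_i=-3$. As (S2) and (S3) are excluded, $u_P\ge3+2\kappa$.

\case{Case B.1. $\pi_0=RS$, $w_0>0$ and $\epsilon_0=1$}
We estimate $p_P-p_R$. The vectors $\epsilon_jTv_j$ give at most $-2T+0+2T=0$. A transfer counts at most twice its size in stage $1$, and at most once in the other stages. We charge the exchanges of stage $1$ to class $0$, and the others to class $1$. Apart from $8E$, the contributions are at most the following.
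\begin{itemize}
\item Class $0$ gives $-w_0+4w_0=3w_0$, since in stage $2$ only its outward slides count and (c) applies.
\item Class $1$ gives $4w_1$.
\item Class $2$ gives $7w_2$ if $\pi_2=QR$. If $\pi_2=PS$, only its inward slides count. It then gives $w_2$, plus $2w_2$ if $m_0=-3$, plus $4w_2$ if $m_1=-3$, which is at most $u_Pw_2$.
\end{itemize}
Comparing with $p_P-p_R\ge u_Pn_P+3n_R$, we get $6T\le8E+4z$, a contradiction.

\case{Case B.2. The remaining case}
Apply (\ref{pair}) to the pair $P,S$, and compare with $p_P+p_S=u_Pn_P+n_S$. The term $(2+\epsilon_0)w_0$ is at most the term in $w_0$ of this last expression, because we are not in Case B.1. The term $(2+\epsilon_1)w_1$ exceeds the term in $w_1$ only if $\pi_1=QS$, and then by at most $2w_1$. If $\pi_2=PS$, class $2$ gives at most $(2+2\kappa)w_2\le(u_P+1)w_2$. If $\pi_2=QR$, it gives at most $2w_2$, unless $m_0=m_1=3$. So we get $4T\le2T+4E+2z$, which is false, unless $\pi_2=QR$ and $m_0=m_1=3$.

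In that situation, the pairs $\pi_j$ which do not contain $R$ contain $Q$. By (b) and (d), $g'\le2z+2E'$ in (\ref{single}). So $-p_R<5n_R$, and $u_R=-3$. Number $P,R,Q,S$ as $1,2,3,4$. The filling has $a=c=2$, $r_1\ge1$ an integer, $r_2=-2$ and $r_4=0$. By (\ref{det}), whatever its slope $r_3$ is, the order of its homology is a multiple of $(r_1+4)b-4$. This integer has absolute value at least $6$, a contradiction.

\medskip
This proves Theorem \ref{reduction}, and with it Theorem \ref{bundle}. \qed

\section{The pure 3-braids with a surgery producing $S^3$}\label{last}

\noindent\textbf{Proof of Theorem \ref{main}}\ The exterior of the union of $\hat\omega$ and its axis is a manifold $X_\phi$. The boundary of the fiber consists of three meridians of $\hat\omega$ and a longitude of the axis. So the surgered manifold is some $M(\phi;r)$, and $\ell(\phi)\le2$ by Theorem \ref{bundle}. The quotient of $B_3$ by its center is $PSL_2(\mathbb Z)$, and $\sigma_1^2$, $\sigma_2^2$ map to $D_\infty$, $D_0$. The center is generated by $(\sigma_2\sigma_1\sigma_2)^2$, so the theorem follows from Lemma \ref{normal}(a). \qed

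\begin{COR}\label{integral}
An integral surgery on a closed pure 3-braid produces $S^3$ if and only if the framed braid is conjugate to $\sigma_1^{-2\delta}\sigma_2^{-2\gamma}(\sigma_2\sigma_1\sigma_2)^{-2\eta}$ with coefficients
\[
(-\alpha-\delta-\eta,\ -\beta-\delta-\gamma-\eta,\ -\epsilon-\gamma-\eta),
\]
where $\mathcal H(\alpha,\beta,\gamma,\delta,\epsilon,\eta)$ is an integral filling of the hexatangle that gives the trivial knot. These fillings are determined in \cite[Theorem 1.1]{AE}.
\end{COR}

\pf By Theorem \ref{main} only small braids have to be considered. Every integral surgery on a small braid has the displayed form, and it is the double branched cover of the indicated filling \cite[Lemma 2.2]{ARJ}. By the solution of the Smith conjecture, this cover is $S^3$ exactly when the filling is the trivial knot. \qed

\medskip
The Artin 3-presentations are the presentations of fundamental groups given by integrally framed pure 3-braids; see \cite{ARJ}, \cite{CL}. So, by the Poincar\'e conjecture, proved by Perelman, the braids of Corollary \ref{integral} give all the Artin 3-presentations of the trivial group. Framed pure 3-braids are also the mapping classes of $F$ that fix its boundary, and we obtain the four-component counterpart of \cite{Ro}.

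\begin{COR}
Up to conjugation, the monodromies of the fibered links in $S^3$ whose fiber is a four-holed sphere are the framed braids of Corollary \ref{integral}. In particular, each of them is a product of boundary twists and of powers of two Dehn twists, $D_s^aD_t^b$, along circles which meet in two points.
\end{COR}

Two examples show the limits of Theorem \ref{main}. The braid $\omega_0=\sigma_1^{-2}\sigma_2^{-2}\sigma_1^2\sigma_2^2$ maps to a nontrivial commutator in the free group on $D_\infty$ and $D_0$. So neither $\omega_0$ nor its product with any number of full twists is conjugate to a small braid. Its closure is the Borromean rings, on which the coefficients $(1/0,1,1)$ give $S^3$. Thus the coefficient $1/0$ has to be excluded.

Next, by Case D of Section \ref{comp} and (\ref{two}), we have $Y(a,b,c;1,-2,-1,0)=\Ch^0(A,2,B+2,C)$. Both Seifert pieces of this manifold are solid tori, so it is a lens space for all $a,b,c\notin\{0,1\}$. For $a=b=c=-1$ it has order $6$, and it is an integral surgery on the closure of $\omega_0(\sigma_2\sigma_1\sigma_2)^{-2}$. Thus $S^3$ cannot be replaced by an arbitrary lens space.

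\end{document}
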